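\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\mathrm e}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\RePart}{\operatorname{Re}}
\newcommand{\ImPart}{\operatorname{Im}}

\title[A short proof of the residual bound]{A short proof of the
residual bound for Schur-stable polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(P\) be a polynomial of degree \(n\) with no zeros outside the
closed unit disk.  We give a one-page proof that
\[
 \lVert P'-\mu P\rVert_{H^2}\geq
 \frac n8\,\e^{-4\sqrt n}\,\lVert P\rVert_{H^2}
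 \qquad(n\geq1,\ \mu\in\C),
\]
using Jensen's formula and the Poisson kernel.  This contains the
residual bound of Tan, Wang, Huang, and Chen, removes the factor
\(\log n\) from its exponent, and gives the negative answer to
Erd\H{o}s Problem 973 in explicit form.
\end{abstract}

\maketitle

\section{Introduction}

Exponentials solve the equation \(P'=\mu P\) and have no zeros.  A
polynomial whose zeros all lie in the closed unit disk, called
\emph{Schur-stable} here, should therefore be a poor approximate
solution.  Tan, Wang, Huang, and Chen~\cite{TWHC} made this
quantitative, with an application to power sums.  The purpose of this
note is to prove their theorem by a short direct argument.

\subsection*{Notation}

Let \(\T\) be the unit circle and \(m\) its normalized arc-length
measure.  All integrals are taken over \(\T\).  For a polynomial
\(Q(t)=\sum_kq_kt^k\), write
\[
 \norm Q_2^2=\norm Q_{H^2}^2=\sum_k|q_k|^2=\int|Q|^2\,dm,
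 \qquad
 \norm Q_\infty=\max_\T|Q|.
\]
As in \cite{TWHC}, let \(r_n\) be the infimum of the residual
\(\norm{P'-P'(0)P}_2/\norm P_2\) over all Schur-stable \(P\) of degree
\(n\) with \(P(0)=1\).  The result in question is
\cite[Theorem~1.1]{TWHC}.

\begin{theorem}[Tan--Wang--Huang--Chen]\label{thm:source}
For each \(\epsilon>0\) there is an \(N_\epsilon\) such that
\[
 r_n\geq
 \exp\!\left[-\sqrt n\left(
 \log n+\log\frac2{\log2}+\epsilon\right)\right]
 \qquad(n\geq N_\epsilon).
\]
\end{theorem}

We prove a stronger statement.

\begin{theorem}[Explicit residual bound]\label{thm:main}
If \(P\) is Schur-stable of degree \(n\geq1\) and \(\mu\in\C\), then
\[
 \norm{P'-\mu P}_2\geq\frac n8\,\e^{-4\sqrt n}\norm P_2.
\]
\end{theorem}

Taking \(\mu=P'(0)\) gives \(r_n\geq\frac n8\e^{-4\sqrt n}\).  For
\(n\geq19\) we have \(n/8>1\) and \(2n/\log2>\e^4\), so
Theorem~\ref{thm:source} follows, with \(N_\epsilon=19\) for every
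\(\epsilon\).

The idea is to compare the residual \(E=P'-\mu P\) with
\(Q=\mu P'/n\), whose leading coefficient has the same modulus.
Section~\ref{sec:proof} does this in three steps.

\begin{enumerate}[label=\emph{Step \arabic*.},itemsep=2pt,wide]
\item\emph{Pointwise comparison} (\S\ref{subsec:pointwise}).
Apart from an immediate case, \(|E|\leq6|Q|\) and
\(|Q|\geq\frac n8|P|\) on \(\T\).
\item\emph{Logarithmic means} (\S\ref{subsec:means}).
By Jensen's formula, the nonnegative function \(\log(6|Q|/|E|)\) has
mean at most \(\log6\).
\item\emph{The Poisson estimate} (\S\ref{subsec:poisson}).
Hence \(E\) controls \(Q\) on a circle of radius about
\(1-2/\sqrt n\), up to a factor \(6^{\sqrt n}\).  Returning to \(\T\)
costs a further factor \(\e^{2\sqrt n}\).
\end{enumerate}

The proof in \cite{TWHC} argues by contradiction.  It separates the
zeros from a maximum point of \(|P|\), bounds their reciprocal moments
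through a recursion, and tests these moments against a polynomial whose
degree is tuned by an asymptotic computation.  None of this is needed
for Theorem~\ref{thm:main}.

The tools we use instead are classical.  Step~1 rests on Tur\'an's
reverse Bernstein inequality~\cite{Turan1939}, whose proof we repeat;
the half-plane bound behind it also appears in \cite{TWHC}.  Step~2 is
the usual comparison of Mahler measure and leading
coefficient~\cite{Mahler1960}.  Step~3 adapts the standard argument
that the Taylor coefficients of a function in the Nevanlinna class are
at most \(\exp(O(\sqrt n))\); see, for example, \cite{Yanagihara1974}.
Our contribution is to apply these tools to the pair \(E,Q\).

The motivation for studying \(r_n\) is a question of
Erd\H{o}s~\cite[p.~213]{Erdos1965}, listed as Problem 973 in
\cite{Bloom973}.  He asked whether, with \(z_1=1\) and all
\(|z_j|\geq1\), the maximum below can be made smaller than \(C^{-n}\)
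for a fixed \(C>1\) and every \(n\geq2\).

\begin{corollary}[Erd\H{o}s Problem 973]\label{cor:power}
If \(z_1,\ldots,z_n\in\C\) all have modulus at least \(1\), then
\[
 \max_{2\leq k\leq n+1}\Bigl|\sum_{j=1}^nz_j^k\Bigr|
 \geq\frac18\,\e^{-4\sqrt n}.
\]
In particular, no such constant \(C\) exists.
\end{corollary}

Luo, Yang, and Zhu~\cite{LYZ} were the first to answer the question,
with a lower bound \(\e^{-o(n)}\).  They used normal families to show
that \(P'/(nP)\) cannot converge to a nonzero constant on an open set
outside the disk, and our Step~2 can be viewed as a quantitative
counterpart of that obstruction.  Their bound was improved to
\(\exp(-(1+o(1))\sqrt n\log n)\) in \cite{TWHC}.

\section{Proof of the explicit residual bound}\label{sec:proof}

We use two textbook facts about a nonzero polynomial \(R\) with leading
coefficient \(c\) and zeros \(\alpha_j\).  The first is Jensen's
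formula,
\begin{equation}\label{eq:jensen}
 \int\log|R|\,dm=\log|c|+\sum_j\log\max(1,|\alpha_j|).
\end{equation}
The second is the Poisson inequality for the subharmonic function
\(\log|R|\) \cite[\S2.4]{Ransford1995}: for \(0<r<1\) and
\(\xi\in\T\),
\begin{equation}\label{eq:poisson}
 \log|R(r\xi)|\leq\int K(\xi,\zeta)\log|R(\zeta)|\,dm(\zeta),
 \qquad
 K(\xi,\zeta)=\frac{1-r^2}{|\zeta-r\xi|^2}.
\end{equation}
The kernel \(K\) has mean \(1\) in each variable, and
\(0<K\leq(1+r)/(1-r)\).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write \(P(t)=a\prod_{j=1}^n(t-\beta_j)\) with \(|\beta_j|\leq1\), and
put \(E=P'-\mu P\).

\subsection{Pointwise comparison}\label{subsec:pointwise}

The map \(w\mapsto1/(1-w)\) sends \(\{|w|\leq1,\ w\neq1\}\) into the
half-plane of real part at least \(\frac12\).  So for \(|t|\geq1\) with
\(P(t)\neq0\),
\[
 \RePart\frac{tP'(t)}{P(t)}
 =\sum_{j=1}^n\RePart\frac1{1-\beta_j/t}\geq\frac n2.
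\]
Thus \(P'\) has no zeros in \(|t|>1\), and \(|P'|\geq\frac n2|P|\) on
\(\T\).

If \(|\mu|\leq n/4\), then \(|E|\geq\frac n4|P|\) on \(\T\), and we are
done.  Assume that \(|\mu|>n/4\), and set \(Q=\mu P'/n\).  On \(\T\) we
then have
\begin{equation}\label{eq:pointwise}
 |Q|\geq\frac n8|P|,
 \qquad
 |E|\leq|P'|+|\mu||P|\leq\Bigl(\frac n{|\mu|}+2\Bigr)|Q|\leq6|Q|.
\end{equation}

\subsection{Logarithmic means}\label{subsec:means}

The leading coefficients of \(Q\) and \(E\) are \(\mu a\) and
\(-\mu a\), and \(Q\) has no zeros in \(|t|>1\).  By \eqref{eq:jensen},
\[
 \int\log|Q|\,dm=\log|\mu a|\leq\int\log|E|\,dm.
\]
Together with \eqref{eq:pointwise}, this shows that the function
\(u=\log(6|Q|/|E|)\), defined at all but finitely many points of
\(\T\), satisfies
\begin{equation}\label{eq:u}
 u\geq0,
 \qquad
 \int u\,dm\leq\log6.
\end{equation}

\subsection{The Poisson estimate}\label{subsec:poisson}

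Take \(r=(1+2/\sqrt n)^{-1}\), so that \(K\leq\sqrt n+1\) and
\(r^{-n}\leq\e^{2\sqrt n}\).  Apply \eqref{eq:poisson} to \(6Q\), whose
log-modulus on \(\T\) is \(u+\log|E|\).  By \eqref{eq:u} and the
concavity of the logarithm,
\begin{align*}
 \log|6Q(r\xi)|
 &\leq\int K(\xi,\cdot)\,u\,dm+\int K(\xi,\cdot)\log|E|\,dm\\
 &\leq(\sqrt n+1)\log6+\frac12\log\int K(\xi,\cdot)\,|E|^2\,dm.
\end{align*}
In other words,
\(|Q(r\xi)|^2\leq6^{2\sqrt n}\int K(\xi,\cdot)|E|^2\,dm\).  Average
this over \(\xi\in\T\).  Since \(Q=\sum_kq_kt^k\) has degree less than
\(n\),
\[
 r^{2n}\norm Q_2^2\leq\sum_k|q_k|^2r^{2k}
 =\int|Q(r\xi)|^2\,dm(\xi)\leq6^{2\sqrt n}\norm E_2^2.
\]
Finally, \eqref{eq:pointwise} and \(6<\e^2\) give
\[
 \frac n8\norm P_2\leq\norm Q_2
 \leq\e^{2\sqrt n}\,6^{\sqrt n}\norm E_2
 \leq\e^{4\sqrt n}\norm E_2.
 \qedhere
\]
\end{proof}

\section{Application to exterior power sums}\label{sec:application}

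The passage from residuals to power sums is due to Tan, Wang, Huang,
and Chen~\cite[Proposition~3.1]{TWHC}.  We include the argument for
completeness.

\begin{proof}[Proof of Corollary~\ref{cor:power}]
Put \(p_k=\sum_jz_j^k\) and \(M=\max_{2\leq k\leq n+1}|p_k|\).  The
polynomial \(P(t)=\prod_j(1-z_jt)\) is Schur-stable of degree \(n\).
Near \(0\) we have \(P'/P=-\sum_{k\geq1}p_kt^{k-1}\), and so
\[
 P'+p_1P=-\sum_{k\geq2}p_kt^{k-1}P.
\]
The left side has degree at most \(n\).  It is therefore obtained from
\(-\sum_{k=2}^{n+1}p_kt^{k-1}P\) by deleting the terms of degree above
\(n\), which cannot increase the norm.  Hence
\(\norm{P'+p_1P}_2\leq nM\norm P_2\), and Theorem~\ref{thm:main} with
\(\mu=-p_1\) gives \(M\geq\frac18\e^{-4\sqrt n}\).  For fixed \(C>1\),
this exceeds \(C^{-n}\) once \(n\) is large.
\end{proof}

\section{Further questions}

The exponent \(\sqrt n\) is not the true one.
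Appendix~\ref{app:cube} shows that \eqref{eq:u}, combined with one idea
from \cite{TWHC}, gives \(r_n\geq\exp(-9n^{1/3})\).  We do not know
whether \(n^{1/3}\) is the correct order of \(\log(1/r_n)\), nor
whether the maximum in Corollary~\ref{cor:power} can tend to zero.

\appendix

\section{A smaller exponent}\label{app:cube}

Nothing in this appendix is used in the proofs above.  We borrow the
maximum-point normalization and the integrating factor from
\cite[\S\S2.1--2.2]{TWHC}.  The last step is the familiar principle
that a bounded analytic function cannot be too small on an arc;
compare Borwein and Erd\'elyi~\cite{BorweinErdelyi1997}.

\begin{proposition}
If \(P\) is Schur-stable of degree \(n\geq1\) and \(\mu\in\C\), then
\[
 \norm{P'-\mu P}_2\geq\exp(-9n^{1/3})\norm P_2.
\]
\end{proposition}

\begin{proof}
As in \S\ref{subsec:pointwise}, we may assume that \(|\mu|>n/4\).
Replacing \(P(t)\) by \(P(\tau t)/P(\tau)\) and \(\mu\) by \(\tau\mu\)
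for a suitable \(\tau\in\T\), we may also assume that
\(P(1)=\norm P_\infty=1\).  Define \(E,Q,u\) as in
Section~\ref{sec:proof}, and put \(s=n^{1/3}\) and
\(\eta=\norm E_\infty\).  We have \(\norm P_2\leq1\) and, by
Cauchy--Schwarz, \(\eta\leq\sqrt{n+1}\norm E_2\leq\e^s\norm E_2\).  It
therefore suffices to rule out \(\eta<\e^{-8s}\).

Suppose that this inequality holds, and let \(d=P'(1)\).  The
derivative of \(|P(\e^{i\theta})|^2\) at its maximum \(\theta=0\) is
\(-2\ImPart d\), so \(d\) is real.  Bernstein's inequality
\(\norm{P'}_\infty\leq n\norm P_\infty\) gives \(|d|\leq n\).  Also
\(|d-\mu|=|E(1)|\leq\eta\), so \(|P'-dP|\leq2\eta\) on \(\T\).

On the arc \(I=\{\e^{i\theta}:|\theta|\leq1/s\}\) we have
\(|\e^{d(1-t)}|\leq\e^{n(1-\cos\theta)}\leq\e^{s/2}\).  Thus
\(g(t)=\e^{d(1-t)}P(t)\) satisfies \(g(1)=1\) and
\(|g'|\leq2\eta\e^{s/2}<\frac12\) on \(I\).  It follows that
\(|g|\geq\frac12\), and hence \(|P|\geq\frac12\e^{-s/2}\), on \(I\).
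By \eqref{eq:pointwise},
\[
 u\geq\log\frac{3n\,\e^{-s/2}}{8\eta}
 \geq\frac{15}2s+\log\frac38\geq\frac{13}2s
 \qquad\text{almost everywhere on }I.
\]
Since \(m(I)=1/(\pi s)\) and \(u\geq0\), we obtain
\(\int u\,dm\geq13/(2\pi)>2>\log6\), which contradicts \eqref{eq:u}.
\end{proof}

\end{document}
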